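\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{{\rm Span}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Fab}{{\mathcal F}_{a,b}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calS}{{\mathcal S}}

\title{Linear independence of vectors of odd zeta values,\\ with an almost optimal measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For odd integers $a$ and $b$, Fischler has bounded from below the rank over $\Q$ of a family of $(a+b)/2$ vectors of $\R^{(b+1)/2}$ built from odd zeta values. When $b=1$ this family is $1,\zeta(3),\zeta(5),\ldots,\zeta(a)$. We prove that the whole family is linearly independent as soon as $160\,a^{2/3}(\log a)^{1/3}\leq b\leq a$. We also obtain an effective Roth-type theorem: if $a\to\infty$ with $a^{2/3+\delta}\leq b\leq a^{3/2-\delta}$, the Diophantine exponent of the associated matrix of odd zeta values is asymptotic to Dirichlet's exponent, which is the least possible one.

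The proof relies on an auxiliary function built from polygamma functions, and on an interpolation result deduced from their difference equation.
\end{abstract}

\bigskip

\section{Introduction}

No non-trivial linear relation with rational coefficients is expected to hold between $1$, $\zeta(3)$, $\zeta(5)$, $\zeta(7)$, \ldots\ This conjecture is wide open. Ap\'ery \cite{Apery} has proved that $\zeta(3)$ is irrational, and a proof for $\zeta(5)$ has been posted recently by Fauzan \cite{Fauzan} (see also \cite{Davidson}). Ball and Rivoal (\cite{BR}, \cite{Rivoal}) have shown that the dimension of
\begin{equation}\label{eqspan}
\Span_\Q(1,\zeta(3),\zeta(5),\ldots,\zeta(a))
\end{equation}
is at least a constant times $\log a$, and Fischler \cite{FSiegel} has replaced this bound with $0.21\sqrt{a/\log a}$. For the number of irrational values in this list, we refer to \cite{FSZ}, \cite{LaiYu} and \cite{FLSZ}.

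This paper deals with a vector form of the conjecture. Let $a\geq3$ and $b\geq1$ be odd integers. For any odd integer $s\geq 3$ we put
$$
v_s=\left(\begin{array}{c}\zeta(s)\\[2pt] \binom{s+1}{2}\zeta(s+2)\\[2pt] \binom{s+3}{4}\zeta(s+4)\\ \vdots\\ \binom{s+b-2}{b-1}\zeta(s+b-1)\end{array}\right)\in\R^{(b+1)/2}.
$$
We denote by $\Fab$ the family of $(a+b)/2$ vectors which consists of the canonical basis of $\R^{(b+1)/2}$ and of $v_3,v_5,\ldots,v_a$. The conjecture asserts that ${\mathcal F}_{a,1}$ is linearly independent over $\Q$ for any $a$, and this would imply the same property for any $b$. These families have been studied by Fischler, who deduced his results on the distribution of irrational zeta values from the following estimate (see \S 3.1 of \cite{FDistrib}).

\begin{Th}[Fischler]\label{thF}
Let $\eps>0$. If $b$ divides $a$ and $a/b$ is large enough in terms of $\eps$, then
$$\rk_\Q\,\Fab\geq\frac{b+1}{2}\cdot\frac{1-\eps}{1+\log 2}\,\log(a/b).$$
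\end{Th}

When $b=o(a)$, this accounts for a proportion of the vectors that tends to $0$. Linear independence of a \emph{whole} family of this kind has been obtained in a few other situations. Gutnik \cite{Gutnik} has proved it for the four vectors $(1,0)$, $(0,1)$, $(-2\log2,\zeta(2))$, $(\zeta(2),-3\zeta(3))$. Hessami Pilehrood \cite{Hessami} has dealt with arbitrarily many vectors of polylogarithms, provided that they are evaluated at a rational point very close to $0$. For long families of zeta values, Fischler points out in \cite{FNest} that the known methods do not reach such a conclusion. Our first result does.

\begin{Th}\label{thindep}
Let $a\geq3$ and $b$ be odd integers such that
$$160\,a^{2/3}(\log a)^{1/3}\leq b\leq a.$$
Then the $(a+b)/2$ vectors of $\Fab$ are linearly independent over $\Q$.
\end{Th}

To restate it, given $c=(c_3,c_5,\ldots,c_a)$ and an even integer $l\geq0$ we let
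\begin{equation}\label{eqLambda}
\Lambda_l(c)=\sum_{\substack{3\leq s\leq a\\ s\ {\rm odd}}}c_s\binom{s+l-1}{l}\zeta(s+l).
\end{equation}
If $c$ is rational and non-zero, the conjecture predicts that $\Lambda_0(c)=c_3\zeta(3)+\ldots+c_a\zeta(a)$ is irrational. Theorem \ref{thindep} means that, for \emph{every} such $c$, at least one of $\Lambda_0(c),\Lambda_2(c),\ldots,\Lambda_{b-1}(c)$ is irrational. The number of these forms may be much smaller than the number of variables.

\bigskip

We shall deduce Theorem \ref{thindep} from a quantitative statement, in which $\|x\|$ is the distance from $x$ to the nearest integer and $|c|=\max_s|c_s|$.

\begin{Th}\label{throth}
Let $0<\eps\leq1$, and let $a\geq3$, $b\geq1$ be odd integers such that
\begin{equation}\label{eqhyproth}
\min(a,b)\geq80\,\eps^{-4/3}(a+b)^{2/3}\big(\log(a+b)\big)^{1/3}.
\end{equation}
Then there is an effectively computable constant $\gamma=\gamma(a,b,\eps)>0$ such that
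$$
\max\big(\|\Lambda_0(c)\|,\|\Lambda_2(c)\|,\ldots,\|\Lambda_{b-1}(c)\|\big)\geq\gamma\,|c|^{-(1+\eps)a/b}
$$
for any non-zero $c\in\Z^{(a-1)/2}$.
\end{Th}

This exponent is almost best possible. Indeed, let $\omega(a,b)$ be the supremum of the real numbers $\omega$ such that the left-hand side is at most $|c|^{-\omega}$ for infinitely many $c$. Dirichlet's theorem gives $\omega(a,b)\geq\frac{a-1}{b+1}$, and $\frac{a-1}{b+1}$ is the exponent of almost all real matrices of this size (see \cite{Cassels}). Therefore the matrix of the forms \eqref{eqLambda} behaves asymptotically like a generic one.

\begin{Cor}\label{corexp}
Let $\delta>0$. As $a\to\infty$ we have $\omega(a,b)\sim a/b$, uniformly with respect to $b$ such that $a^{2/3+\delta}\leq b\leq a^{3/2-\delta}$.
\end{Cor}

As far as we are aware, $\omega(a,b)$ was not even known to be finite for large $a$, including in the case $b=a$.

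\bigskip

For smaller values of $b$ we cannot exclude all relations, but we prove that there are few of them.

\begin{Th}\label{thrank}
For any odd integers $a\geq3$ and $1\leq b\leq a$ we have
$$\rk_\Q\,\Fab\geq\frac{a+b}{2}-4\cdot10^5\,\frac{a^2\log a}{b^2}.$$
In particular $\rk_\Q\,\Fab\sim(a+b)/2$ if $b/\sqrt{a\log a}\to\infty$.
\end{Th}

The rank of $\Fab$ is at most $(b+1)/2$ times the dimension of \eqref{eqspan}. Taking for $b$ a large constant times $\sqrt{a\log a}$, we recover the bound of \cite{FSiegel} on this dimension, with a worse numerical constant. We stress that we obtain nothing better in the case $b=1$, and that we prove the irrationality of no new individual zeta value. No attempt has been made to optimize the numerical constants.

\bigskip

Our proofs do not use hypergeometric series or a linear independence criterion. We see the numbers \eqref{eqLambda} as Taylor coefficients of a meromorphic function $\phi$, which is a linear combination of polygamma functions with coefficients $c_s$. Then we construct an auxiliary function from $\phi$ and its derivatives, so that the construction depends on the vector $c$ under consideration. There are three main ingredients:
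\begin{itemize}
\item We require the auxiliary function to have no pole in a large disk. This also removes the harmonic sums from its Taylor coefficients at integers. The only remaining denominators come from derivatives of integer-valued polynomials. They are much smaller than the usual powers of ${\rm lcm}(1,\ldots,n)$; this kind of saving is borrowed from \cite{FSiegel}.
\item We prove that these Taylor coefficients can be prescribed arbitrarily (Proposition \ref{propinterp}). The proof is an analogue, for a difference equation, of that of Shidlovsky's lemma \cite{Shid}. It comes down to the absence of a rational solution, which is also the source of non-vanishing in \S 5 of \cite{FLSZ}.
\item The construction involves more unknowns than conditions, so that no zero estimate can hold for an arbitrary auxiliary function. We use the interpolation result to discard unknowns \emph{before} applying the box principle. In this way non-vanishing is guaranteed, and the exponent that occurs in the box principle is essentially $a/b$.
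\end{itemize}

\bigskip

In \S \ref{sectools} we prove two elementary lemmas. Our main Diophantine result is stated in \S \ref{subsecstatement}, and the rest of \S \ref{secmain} contains its proof. The theorems above are derived from it in \S \ref{seccsq}.

\section{Two elementary lemmas}\label{sectools}

For $K\geq1$ we denote by $\calI_K$ the $\Z$-module of polynomials $P\in\Q[x]$ such that $\deg P<K$ and $P(\Z)\subset\Z$. It has the basis $\binom{x}{k}$, $0\leq k<K$. For $m\in\Z$ we let
$$(D_mP)(x)=\frac{P(x)-P(m)}{x-m}.$$
Then $D_m^kP$ is the polynomial part of $P(x)/(x-m)^k$, and $(D_m^kP)(m)$ is the coefficient of $(x-m)^k$ in $P$. The first lemma is a variant of the estimate on $\Delta_{a,N}$ proved in \S 3.3 of \cite{FSiegel}.

\begin{Lemma}\label{lemden}
Let $K,W\geq1$ be integers. Put $d_K={\rm lcm}(1,\ldots,K)$ and $\Delta=\gcd(K!,d_K^W)$.
\begin{itemize}
\item[$(i)$] For any $P\in\calI_K$, any $j,m\in\Z$ and any $k,l\geq0$ with $k+l\leq W$, we have $\Delta\,(D_j^lD_m^kP)(j)\in\Z$.
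\item[$(ii)$] If $K$ is large enough in terms of $W$, then $\Delta\leq(3W)^K$.
\end{itemize}
\end{Lemma}

\begin{proof}
The polynomials $\binom{x-m}{k}$, $0\leq k<K$, also form a basis of $\calI_K$, and we have $D_m\binom{x-m}{k}=\frac1k\binom{x-m-1}{k-1}$ for $k\geq1$. Therefore $d_KD_m$ maps $\calI_K$ to itself for any $m$, so that $d_K^W$ is a denominator of $(D_j^lD_m^kP)(j)$. So is $K!$, because $K!P\in\Z[x]$ and $D_m$ maps $\Z[x]$ to itself. This proves $(i)$.

The exponent of a prime $p\leq K$ in $\Delta$ is at most $W\log K/\log p$, and also at most $K/(p-1)$. As $K\to\infty$ with $W$ fixed, the prime number theorem yields
$$
\log\Delta\leq\sum_{p\leq K/W}W\log K+\sum_{K/W<p\leq K}\frac{K\log p}{p-1}=K\big(1+\log W+o(1)\big).
$$
Since $\log3>1$, assertion $(ii)$ follows.
\end{proof}

The second lemma is a version of the box principle with both equations and inequalities; compare with Lemma 1 of \cite{FSiegel}. We denote by $|z|$ the supremum norm.

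\begin{Lemma}\label{lembox}
Let $\rho\geq0$ and $T>\Omega\geq0$ be integers, and let $Y\geq1$ and $\kappa\geq\frac{\rho+2\Omega}{T-\Omega}$ be real numbers. Consider linear forms $\ell_1,\ldots,\ell_\rho$ on $\R^{\rho+T}$ with integer coefficients, and linear forms $\mu_0,\ldots,\mu_{\Omega-1}$ with real coefficients. Assume that each of them has absolute value at most $Y|z|$ at any $z\in\R^{\rho+T}$. Then there exists a non-zero $z\in\Z^{\rho+T}$ such that
$$|z|\leq2(3Y)^\kappa,\qquad\ell_i(z)=0\mbox{ for any }i,\qquad|\mu_n(z)|\leq1/Y\mbox{ for any }n.$$
\end{Lemma}

\begin{proof}
Let $X=\lceil(3Y)^\kappa\rceil$. On $\{0,\ldots,X\}^{\rho+T}$ each $\ell_i$ takes at most $3XY$ values. Each $\mu_n$ takes its values in $[-XY,XY]$, which we cut into at most $3XY^2$ intervals of length at most $1/Y$. Now
$$(3XY)^\rho(3XY^2)^\Omega\leq X^{\rho+\Omega}(3Y)^{\rho+2\Omega}\leq X^{\rho+T}<(X+1)^{\rho+T}.$$
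Therefore two distinct points give the same values of the $\ell_i$ and the same intervals for the $\mu_n$. Their difference has the required properties.
\end{proof}

\section{The main Diophantine inequality}\label{secmain}

All results of the introduction come from a single inequality, stated in \S \ref{subsecstatement}. We introduce the auxiliary functions and explain the strategy in \S \ref{subsecoverview}. The interpolation result is proved in \S \ref{subsecinterp}, denominators are dealt with in \S \ref{subsecden}, and the proof is completed in \S \ref{subsecend}.

\subsection{Statement}\label{subsecstatement}

For $A\geq2$ we denote by $\calR_A$ the set of rational functions
$$r(x)=\sum_{k=2}^A\frac{c_k}{x^k}\quad\mbox{ with }c_2,\ldots,c_A\in\Z,$$
and we call $\max_k|c_k|$ the height of $r$. The function
$$g_r(x)=\sum_{n=1}^\infty\big(r(x+n)-r(x-n)\big)$$
is holomorphic for $|x|<1$. Expanding $(x\pm n)^{-k}$ in powers of $x$ shows that $g_r(x)=\sum_{l\geq0}\xi_l(r)x^l$, where
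\begin{equation}\label{eqxi}
\xi_l(r)=2(-1)^l\sum_{\substack{2\leq k\leq A\\ k+l\ {\rm odd}}}c_k\binom{k+l-1}{l}\zeta(k+l).
\end{equation}
Only odd zeta values appear in this formula.

\begin{Th}\label{thmain}
Let $0<\eps\leq1/10$, and let $A\geq2$, $L\geq1$, $h\geq1$ be integers. Put $W=A+L$ and $w=\min(A,L)$, and assume that
\begin{equation}\label{eqhyp}
h\,w^2\geq40\,\eps^{-3}\,W^2\log W.
\end{equation}
Then there is an effectively computable $H_0=H_0(\eps,A,L)$ with the following property. If $H\geq H_0$, and if $r_1,\ldots,r_h\in\calR_A$ are linearly independent over $\Q$ and have height at most $H$, then
$$
\max_{1\leq i\leq h}\ \max_{0\leq l<L}\ \|\xi_l(r_i)\|\geq H^{-(1+4\eps)A/L}.
$$
\end{Th}

\subsection{Auxiliary functions and outline of the proof}\label{subsecoverview}

Until the end of \S \ref{secmain} we fix $r_1,\ldots,r_h$ as in Theorem \ref{thmain}; their linear independence implies $h<A$. We write $r_i(x)=\sum_kc_{i,k}x^{-k}$ and $g_i=g_{r_i}$, and we denote by $\eta$ the maximum to be bounded from below. There exist polynomials $\widetilde g_1,\ldots,\widetilde g_h\in\Z[x]$ such that
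\begin{equation}\label{eqapprox}
\mbox{the coefficients of $1,x,\ldots,x^{L-1}$ in $g_i-\widetilde g_i$ have absolute value at most $\eta$.}
\end{equation}

Let us consider the meromorphic functions
$$
\phi_i(x)=r_i(x)+g_i(x)=\sum_{m\in\Z}\sigma_m\,r_i(x-m),
$$
where $\sigma_m=1$ if $m\leq0$ and $\sigma_m=-1$ if $m\geq1$. They are holomorphic on $\C\setminus\Z$, and satisfy
\begin{equation}\label{eqdiff}
\phi_i(x+1)=\phi_i(x)-2r_i(x).
\end{equation}
For $j\in\Z$ we have $g_i(x-j)=\sum_m\sgn(j-m)r_i(x-m)$, with $\sgn(0)=0$. Therefore
$$\phi_i(x)=g_i(x-j)+\sum_m\sigma_{j,m}\,r_i(x-m),$$
where the integer $\sigma_{j,m}=\sigma_m-\sgn(j-m)$ is zero unless $\min(0,j)\leq m\leq\max(0,j)$. Replacing $g_i$ with $\widetilde g_i$, we obtain a rational model of $\phi_i$ around $j$:
\begin{equation}\label{eqmodel}
\widetilde\phi_{i,j}(x)=\widetilde g_i(x-j)+\sum_m\sigma_{j,m}\,r_i(x-m)\in\Q(x).
\end{equation}
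We have $\widetilde\phi_{i,j}(x)=\phi_i(x)-(g_i-\widetilde g_i)(x-j)$, so that Eq.~\eqref{eqdiff} yields
\begin{equation}\label{eqdiffmodel}
\widetilde\phi_{i,j+1}(x+1)=\widetilde\phi_{i,j}(x)-2r_i(x).
\end{equation}

\bigskip

Given $B=(B_0,B_1,\ldots,B_h)\in\Q[x]^{h+1}$ we let $\deg B=\max_i\deg B_i$, and
$$
F_B=B_0+\sum_{i=1}^hB_i\phi_i,\qquad\qquad F_{B,j}=B_0+\sum_{i=1}^hB_i\widetilde\phi_{i,j}\quad\mbox{ for }j\in\Z.
$$
These functions are related by
\begin{equation}\label{eqcompare}
F_{B,j}(x)=F_B(x)-\sum_{i=1}^hB_i(x)\,(g_i-\widetilde g_i)(x-j).
\end{equation}
We denote by $\lambda_{j,l}(B)\in\Q$ the coefficient of $(x-j)^l$ in the Laurent expansion of $F_{B,j}$ at $j$. This is a linear form in $B$, equal to zero if $l<-A$. By Eq.~\eqref{eqcompare}, for $l<0$ it is also the corresponding coefficient of $F_B$.

We say that $B$ is \emph{regular at} $m\in\Z$ if $\lambda_{m,l}(B)=0$ for any $l<0$, that is, if $F_B$ is holomorphic at $m$. Since $F_B$ has the same polar part at $m$ as $\sigma_mQ_{B,m}$, where
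$$Q_{B,m}(x)=\sum_{i=1}^hB_i(x)\,r_i(x-m),$$
this holds if, and only if, $Q_{B,m}$ is a polynomial.

\bigskip

The plan is now the following. We shall construct $B$, with integer-valued components, such that $F_B$ is holomorphic in a large disk and very small in a slightly smaller one. Thanks to \S \ref{subsecinterp}, this can be done in such a way that $\lambda_{j,l}(B)\neq0$ for some integer $j$ in the smaller disk and some $l\in\{0,\ldots,L-1\}$. By \S \ref{subsecden} this rational number has a small denominator, so that it is not too close to $0$. Then Eq.~\eqref{eqcompare} prevents $\eta$ from being too small.

\subsection{An interpolation result}\label{subsecinterp}

The next proposition is purely algebraic. Its assumption does not involve the heights of the $r_i$, nor the polynomials $\widetilde g_i$.

\begin{Prop}\label{propinterp}
Let $M,K\geq1$ be integers such that
\begin{equation}\label{eqK}
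(h+1)(K+1)>W(2M+2h+3).
\end{equation}
Let $y_{j,l}$, for $|j|\leq M$ and $0\leq l<L$, be rational numbers. Then there exists $B\in\Q[x]^{h+1}$ with $\deg B<K$, regular at $-M,\ldots,M$, such that
$$\lambda_{j,l}(B)=y_{j,l}\quad\mbox{ for any $|j|\leq M$ and any $0\leq l<L$}.$$
\end{Prop}

\begin{proof}
For $t\geq0$, let $\calS_t$ be the $\Q[x]$-module of all $B\in\Q[x]^{h+1}$ such that $F_{B,j}$ vanishes with order at least $L$ at $j$, for any integer $j$ with $|j|\leq M+t$. Let $V_t$ be the $\Q(x)$-subspace of $\Q(x)^{h+1}$ spanned by the elements of $\calS_t$ of degree at most $K$.

The module $\calS_{h+1}$ is defined by $W(2M+2h+3)$ linear equations over $\Q$, so that $V_{h+1}\neq\{0\}$ by assumption \eqref{eqK}. The $h+2$ spaces $V_0\supset V_1\supset\ldots\supset V_{h+1}$ have therefore dimensions between $1$ and $h+1$. Accordingly $V_t=V_{t+1}$ for some $t\leq h$; we denote by $V$ this non-zero space.

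\bigskip

$\bullet$ Let us prove first that $V$ is stable under the map $\tau:\Q(x)^{h+1}\to\Q(x)^{h+1}$ defined by
$$
\tau B=\Big(B_0(x+1)-2\sum_{i=1}^hB_i(x+1)r_i(x),\ B_1(x+1),\ \ldots,\ B_h(x+1)\Big).
$$
Let $B\in\calS_{t+1}$ be such that $\deg B\leq K$. Since $B$ is regular at $1$, the sum $\sum_iB_i(x+1)r_i(x)=Q_{B,1}(x+1)$ is a polynomial, and its degree is at most $K$. Hence $\tau B\in\Q[x]^{h+1}$ and $\deg\tau B\leq K$. Moreover Eq.~\eqref{eqdiffmodel} gives $F_{\tau B,j}(x)=F_{B,j+1}(x+1)$, so that $\tau B\in\calS_t$ and $\tau B\in V$. Such vectors $B$ span $V$, and $\tau$ is additive with $\tau(fB)=f(x+1)\tau B$ for $f\in\Q(x)$. Therefore $\tau V\subset V$.

\bigskip

$\bullet$ We claim now that $V$ is spanned by a $\Q$-subspace $E$ of $\Q^{h+1}$ which contains $e_0=(1,0,\ldots,0)$. Let $V'\subset\Q(x)^h$ be the projection of $V$ on the last $h$ coordinates. It is stable under $x\mapsto x+1$. This substitution transforms the reduced echelon basis of $V'$ into a reduced echelon basis of $V'$, and therefore fixes it. Since a periodic rational function is constant, $V'$ is spanned by a $\Q$-subspace $U$ of $\Q^h$.

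Assume that $e_0\notin V$. Then the projection $V\to V'$ is bijective, so that there is a non-zero $u=(u_1,\ldots,u_h)\in U$, and a unique $\theta\in\Q(x)$ such that $(\theta,u)\in V$. Since $\tau(\theta,u)$ lies in $V$ and has the same projection, we obtain
$$\theta(x+1)-\theta(x)=2\sum_{i=1}^hu_ir_i(x).$$
As $r_1,\ldots,r_h$ are linearly independent, the right-hand side has exactly one pole, namely $0$. Hence $\theta$ has a pole in $\Z$. If $m_1$ and $m_2$ are its least and greatest integer poles, the left-hand side has two distinct poles $m_1-1$ and $m_2$. This contradiction shows that $e_0\in V$, and the claim holds with $E=\Q\times U$.

\bigskip

$\bullet$ To conclude, let $E[x]=V\cap\Q[x]^{h+1}$ be the module of polynomials with coefficients in $E$, and put $n=\dim E$. By definition of $V$, there exist $B^{(1)},\ldots,B^{(n)}\in\calS_0\cap E[x]$, linearly independent over $\Q(x)$, with degrees $k_1,\ldots,k_n\leq K$. We choose them so that $k_1+\ldots+k_n$ is minimal.

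Then their leading coefficients form a basis of $E$. Indeed, suppose they satisfy a non-trivial linear relation with coefficients $\alpha_\nu\in\Q$. Among the indices $\nu$ such that $\alpha_\nu\neq0$, let $\nu_0$ be one for which $k_\nu$ is maximal. Replacing $B^{(\nu_0)}$ with $\sum_\nu\alpha_\nu x^{k_{\nu_0}-k_\nu}B^{(\nu)}$ would preserve linear independence and decrease the sum of the degrees.

It follows that the leading term of any element of $E[x]$ of degree at least $K$ can be removed by subtracting an element of $\calS_0\cap E[x]$. By induction, any element of $E[x]$ is congruent modulo $\calS_0$ to a vector of degree less than $K$.

Finally, Hermite interpolation provides $P\in\Q[x]$ in which $(x-j)^l$ has coefficient $y_{j,l}$, for any $|j|\leq M$ and any $0\leq l<L$. The vector $Pe_0\in E[x]$ has all the required properties, except perhaps for its degree. Reducing it modulo $\calS_0$ does not change the values of $\lambda_{j,l}$ for $|j|\leq M$ and $l<L$. This proves Proposition \ref{propinterp}.
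\end{proof}

\subsection{Denominators}\label{subsecden}

The Taylor coefficients at $j$ of the sum in Eq.~\eqref{eqmodel} involve harmonic sums, of which the denominators are far too large for our purpose. They disappear when $B$ is regular.

\begin{Lemma}\label{lemint}
Let $B\in\calI_K^{h+1}$, and let $\Delta$ be as in Lemma \ref{lemden}.
\begin{itemize}
\item[$(i)$] We have $\Delta\lambda_{j,l}(B)\in\Z$ for any $j\in\Z$ and any $l<0$.
\item[$(ii)$] If $B$ is regular at $-M,\ldots,M$, then $\Delta\lambda_{j,l}(B)\in\Z$ for any $|j|\leq M$ and any $0\leq l<L$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemma \ref{lemden}, the Taylor coefficients of order at most $W$ of the $B_i$ at any integer belong to $\Delta^{-1}\Z$. Assertion $(i)$ follows, since the polar part of $F_{B,j}$ at $j$ is that of $\sigma_jQ_{B,j}$.

Under the assumption of $(ii)$, for $|m|\leq M$ the rational function $Q_{B,m}$ is equal to its polynomial part, namely $\sum_{i,k}c_{i,k}D_m^kB_i$. For $|j|\leq M$, Eq.~\eqref{eqmodel} then yields
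$$
F_{B,j}(x)=B_0(x)+\sum_{i=1}^hB_i(x)\widetilde g_i(x-j)+\sum_{|m|\leq M}\sigma_{j,m}\sum_{i=1}^h\sum_{k=2}^Ac_{i,k}\,(D_m^kB_i)(x).
$$
Recall that $\widetilde g_i\in\Z[x]$, and that $k+l\leq W$ if $k\leq A$ and $l<L$. Lemma \ref{lemden} shows that the coefficient of $(x-j)^l$ in each term belongs to $\Delta^{-1}\Z$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thmain}}\label{subsecend}

In this section $H$ is assumed to be large enough in terms of $\eps$, $A$ and $L$. The constants implied in $O$ symbols depend only on these three parameters, and all of them are effective.

\bigskip

\noindent{\bf Choice of the parameters.} We let
$$
M=\Big\lceil\frac{3W\log H}{\eps^2Lw}\Big\rceil,\qquad K=\Big\lceil\frac{2WM}{h}\Big\rceil,\qquad N=\lfloor(1-\eps)M\rfloor,\qquad T=L(2N+1),
$$
$$
\Omega=\lfloor\eps wM\rfloor,\qquad\kappa=(1+3\eps)\frac AL,\qquad Y=(12W)^KH,\qquad X=2(3Y)^\kappa.
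$$
Then $(h+1)K\geq2WM+2WM/h$, so that \eqref{eqK} holds since $M$ is large. We have also $K\geq2M$ because $h<W$, and $\Delta\leq(3W)^K$ by Lemma \ref{lemden}.

Since $hw^2\leq W^3$, assumption \eqref{eqhyp} implies $W\geq12$, whence $\log(12W)\leq2\log W$. Moreover $K\leq7\eps^{-2}W^2(hLw)^{-1}\log H$, and $1/L\leq2A/(wW)$ because $AL=w\max(A,L)$. Using \eqref{eqhyp} we deduce that
\begin{equation}\label{eqKsmall}
K\log(12W)\leq\frac{28\,W^2\log W}{\eps^2hw^2}\cdot\frac AW\log H\leq0.7\,\eps\,\frac AW\log H.
\end{equation}
In particular $\log Y\leq1.07\log H$. Since $\kappa+2\leq2W/L$, we obtain
$$\log(XY^2)\leq2.14\,\frac WL\log H+O(1),\qquad\mbox{ whereas }\qquad\eps\Omega\geq3\,\frac WL\log H-1.$$
Therefore
\begin{equation}\label{eqtail}
XYe^{-\eps\Omega}\leq1/Y.
\end{equation}
At last we have $T>\Omega$, and
\begin{equation}\label{eqkappa}
\frac{A(2M+1)+2\Omega}{T-\Omega}\leq\frac AL\cdot\frac{2M+1+2\eps M}{2N+1-\eps M}\leq\kappa,
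\end{equation}
because the last quotient tends to $\frac{1+\eps}{1-3\eps/2}<1+3\eps$ as $M\to\infty$.

\bigskip

\noindent{\bf Upper bounds.} We endow $\calI_K^{h+1}$ with the basis of all vectors that have one component equal to $\binom xk$, with $0\leq k<K$, and the other ones equal to zero. If $\deg B<K$, we denote by $|B|$ the largest absolute value of a coordinate of $B$ in this basis. For $x\in\C$ with $|x|\leq M+1$ we have $|\binom xk|\leq\binom{M+k}{k}\leq2^{M+K}\leq3^K$, so that
\begin{equation}\label{eqBi}
|B_i(x)|\leq K3^K|B|.
\end{equation}
If $x$ is at distance at least $1/2$ from $\Z$, then $\phi_i(x)=O(H)$. When both conditions on $x$ hold we obtain
\begin{equation}\label{eqFB}
|F_B(x)|\leq4^KH|B|\leq\frac Y\Delta\,|B|.
\end{equation}
This applies on the circles $|x-j|=1/2$ with $|j|\leq M$, and Cauchy's formula yields
\begin{equation}\label{eqpolar}
|\Delta\lambda_{j,l}(B)|\leq Y|B|\quad\mbox{ for any $|j|\leq M$ and any $l<0$}.
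\end{equation}
It applies also on the circle $|x|=R$, where $R=M+1/2$. For $n\geq0$ we let
$$\mu_n(B)=\frac1{2\pi}\int_0^{2\pi}F_B(Re^{it})e^{-int}\,dt.$$
This linear form is real-valued since $F_B(\overline x)=\overline{F_B(x)}$, and Eq.~\eqref{eqFB} gives
\begin{equation}\label{eqmu}
|\mu_n(B)|\leq Y|B|\quad\mbox{ for any }n\geq0.
\end{equation}

\bigskip

\noindent{\bf Construction of $B$.} We work in the $\Q$-vector space of all $B$ such that $\deg B<K$. Among the linear forms $\lambda_{j,l}$ with $|j|\leq M$ and $-A\leq l<0$ we choose a maximal linearly independent family. We call its elements the \emph{polar forms}; their number $\rho$ is at most $A(2M+1)$. They vanish at $B$ if, and only if, $B$ is regular at $-M,\ldots,M$. The $T$ linear forms $\lambda_{j,l}$ with $|j|\leq N$ and $0\leq l<L$ will be called the \emph{test forms}.

By Proposition \ref{propinterp}, the test forms are linearly independent on the common kernel of the polar forms. Hence these $\rho+T$ forms are linearly independent, and their matrix in our basis has a non-zero minor of size $\rho+T$. We keep only the $\rho+T$ basis vectors that correspond to this minor. On the subspace they span, the polar forms and the test forms have no common zero except $0$.

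On this subspace we apply Lemma \ref{lembox} to the polar forms multiplied by $\Delta$, and to $\mu_0,\ldots,\mu_{\Omega-1}$. Its assumptions hold by Lemma \ref{lemint} $(i)$ and Eqns.~\eqref{eqkappa}, \eqref{eqpolar} and \eqref{eqmu}. We obtain a non-zero $B\in\calI_K^{h+1}$, regular at $-M,\ldots,M$, such that
$$|B|\leq X\qquad\mbox{ and }\qquad|\mu_n(B)|\leq1/Y\ \mbox{ for any }0\leq n<\Omega.$$
By our choice of the subspace, some test form does not vanish at $B$. Lemma \ref{lemint} $(ii)$ then provides $j$ and $l$ such that
\begin{equation}\label{eqliouville}
|j|\leq N,\qquad0\leq l<L,\qquad\Delta\,|\lambda_{j,l}(B)|\geq1.
\end{equation}

\bigskip

\noindent{\bf Conclusion.} The function $F_B$ is holomorphic for $|x|<M+1$, so that $F_B(x)=\sum_{n\geq0}\mu_n(B)(x/R)^n$ in this disk. Since $M$ is large and $1-\eps<e^{-\eps}$, we have $(N+1/2)/R\leq e^{-\eps}$. For $|x|\leq N+1/2$, Eqns.~\eqref{eqmu} and \eqref{eqtail} give
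$$
|F_B(x)|\leq\sum_{n<\Omega}\frac{e^{-\eps n}}Y+\sum_{n\geq\Omega}XYe^{-\eps n}\leq\frac{2}{(1-e^{-\eps})\,Y}.
$$
Applying Cauchy's formula on the circle $|x-j|=1/2$, we see that the coefficient of $(x-j)^l$ in $F_B$ is $O(1/Y)$. As $\Delta/Y\leq1/H$, its absolute value is at most $1/(2\Delta)$.

In the same way, Eq.~\eqref{eqBi} shows that the Taylor coefficients of order less than $L$ of the $B_i$ at $j$ have absolute value at most $2^LK3^KX$. By \eqref{eqapprox}, the coefficient of $(x-j)^l$ in $\sum_iB_i(x)(g_i-\widetilde g_i)(x-j)$ is therefore bounded by $hL2^LK3^KX\eta\leq4^KX\eta$. Now Eqns.~\eqref{eqcompare} and \eqref{eqliouville} yield
$$1\leq\frac12+\Delta4^KX\eta\leq\frac12+(12W)^KX\eta.$$
In particular $\eta>0$, and
$$\log(1/\eta)\leq\kappa\log H+(\kappa+1)K\log(12W)+O(1).$$
Since $\kappa+1\leq1.3\,W/L$, Eq.~\eqref{eqKsmall} implies
$$\log(1/\eta)\leq(1+3.91\,\eps)\frac AL\log H+O(1)\leq(1+4\eps)\frac AL\log H.$$
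Theorem \ref{thmain} is proved. \qed

\section{Deduction of the results stated in the introduction}\label{seccsq}

To a vector $c=(c_3,c_5,\ldots,c_a)\in\Z^{(a-1)/2}$ we attach the odd rational function
$$r_c(x)=\frac{c_3}{x^3}+\frac{c_5}{x^5}+\ldots+\frac{c_a}{x^a}\in\calR_a.$$
Comparing Eqns.~\eqref{eqLambda} and \eqref{eqxi}, we have
\begin{equation}\label{eqlink}
\xi_l(r_c)=2\Lambda_l(c)\ \mbox{ if $l$ is even},\qquad\xi_l(r_c)=0\ \mbox{ if $l$ is odd}.
\end{equation}

\subsection{Proof of Theorem \ref{throth} and Corollary \ref{corexp}}

Theorem \ref{thmain} requires many independent functions, whereas we are given a single non-zero vector $c$. We obtain them by differentiating $r_c$. Let
$$\eps'=\eps/10,\qquad m=\min(a,b),\qquad h=\lfloor\eps'm\rfloor+1,\qquad A=a+h-1,\qquad L=b+1-h.$$
Then $W=a+b$, $A\leq(1+\eps')a$, $L\geq(1-\eps')b$ and $w\geq0.9\,m$. Assumption \eqref{eqhyproth} yields
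$$hw^2\geq0.81\,\eps'm^3\geq0.81\cdot80^3\cdot10^{-4}\,\eps'^{-3}W^2\log W\geq40\,\eps'^{-3}W^2\log W,$$
so that \eqref{eqhyp} holds with $\eps'$ instead of $\eps$.

For $1\leq i\leq h$ we put $r_i=r_c^{(i-1)}/(i-1)!$. These functions belong to $\calR_A$ and have height at most $2^A|c|$. They are linearly independent, because their poles at $0$ have pairwise distinct orders. The map $r\mapsto g_r$ commutes with differentiation, so that
$$\xi_l(r_i)=\binom{l+i-1}{l}\,\xi_{l+i-1}(r_c).$$
If $l<L$ and $i\leq h$ then $l+i-1\leq b-1$. Letting $\eta_0$ be the maximum of $\|\Lambda_0(c)\|$, $\|\Lambda_2(c)\|$, \ldots, $\|\Lambda_{b-1}(c)\|$, we deduce from Eq.~\eqref{eqlink} that $\|\xi_l(r_i)\|\leq2^b\eta_0$. Now Theorem \ref{thmain} applies with $H=\max(H_0,2^A|c|)$. Since
$$(1+4\eps')\frac AL\leq\frac{(1+4\eps')(1+\eps')}{1-\eps'}\cdot\frac ab\leq(1+\eps)\frac ab,$$
it gives $2^b\eta_0\geq H^{-(1+\eps)a/b}$. This proves Theorem \ref{throth}.

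\bigskip

In the range of Corollary \ref{corexp}, the quotient $\min(a,b)/(a+b)^{2/3}$ is greater than a fixed positive power of $a$ when $a$ is large. Therefore \eqref{eqhyproth} holds for any given $\eps$ as soon as $a$ is large enough, and then $\frac{a-1}{b+1}\leq\omega(a,b)\leq(1+\eps)\frac ab$. The corollary follows. \qed

\subsection{Proof of Theorem \ref{thindep}}

Since $b\leq a$ and $a\geq3$, we have
\begin{equation}\label{eqab}
(a+b)^2\log(a+b)\leq8\,a^2\log a.
\end{equation}
Hence the assumption of Theorem \ref{thindep} implies \eqref{eqhyproth} with $\eps=1$. If $\Fab$ were linearly dependent, clearing denominators would provide a non-zero $c\in\Z^{(a-1)/2}$ such that $\sum_sc_sv_s\in\Z^{(b+1)/2}$. The coordinates of this vector are $\Lambda_0(c),\Lambda_2(c),\ldots,\Lambda_{b-1}(c)$, and Theorem \ref{throth} shows that they cannot all be integers. \qed

\subsection{Proof of Theorem \ref{thrank}}

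We have $\rk_\Q\,\Fab=\frac{a+b}2-h$, where $h$ is the dimension of the space of all $c\in\Q^{(a-1)/2}$ such that $\sum_sc_sv_s\in\Q^{(b+1)/2}$. Assume that $hb^2>4\cdot10^5a^2\log a$. Using Eq.~\eqref{eqab} we obtain
$$hb^2\geq4\cdot10^4\,(a+b)^2\log(a+b),$$
which is assumption \eqref{eqhyp} with $\eps=1/10$, $A=a$ and $L=b$.

This space has a basis which consists of integer vectors $c$ such that $\sum_sc_sv_s\in\Z^{(b+1)/2}$. Let $r_1,\ldots,r_h$ be the corresponding functions $r_c$. They are linearly independent, and Eq.~\eqref{eqlink} shows that $\xi_l(r_i)\in\Z$ for any $i$ and any $l<b$. This contradicts Theorem \ref{thmain}, applied with any sufficiently large $H$. \qed

\end{document}
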